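# Kostant's problem for induced primitive ideals in type A

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve Kostant's problem for every simple highest weight $\mathfrak{gl}_n$-module with regular integral central character whose annihilator is that of a parabolic Verma module. These annihilators are indexed by certain noncrossing partitions, and the answer is positive exactly when no block encloses another of the same size. We also prove a reduction theorem that applies beyond this class. Both results come from a theta lifting functor on category $\mathcal O$ and its compatibility with the Kazhdan–Lusztig basis.

## 1. Introduction

An algebra acting on a finite-dimensional simple complex module produces every linear operator on it. For an infinite-dimensional simple module $L$ over a Lie algebra $\mathfrak g$, the most one can hope for is that $U(\mathfrak g)$ surjects onto the algebra $\mathcal L(L,L)$ of ad-finite operators. **Kostant's problem** [Jo] asks when this happens. It is open even for simple highest weight modules over $\mathfrak{gl}_n(\mathbb C)$; see [Ma] for a survey.

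We'll work throughout with a regular integral central character. The primitive ideals $I(T)$ are then indexed by standard tableaux $T$ with $n$ boxes. The answer for a simple highest weight module depends only on its annihilator [MS], so we can call a tableau **positive** or **negative**.

The most accessible primitive ideals are the **induced** ones, by which we mean annihilators of parabolic Verma modules. They are described by set partitions $A$ of $[n]=\{1,\dots,n\}$. Say that a block $B$ **encloses** a block $B'$ if $B'$ lies between two elements of $B$. Call $A$ **nested** if it is noncrossing and $|B|\le |B'|$ whenever $B$ encloses $B'$. Let $T_A$ be the tableau whose $j$th column consists of the $j$th smallest elements of the blocks.

The induced primitive ideals are exactly the $I(T_A)$ with $A$ nested. This is essentially known, since nesting is the weak separation condition of [LZ, LNT] (compare [Br]). We include a proof as Proposition 8.

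**Theorem A.** *Let $A$ be a nested partition. Then $T_A$ is positive if and only if no block of $A$ encloses another block of the same size.*

For example, $\{1,8\},\{2,3,4\},\{5,6,7\}$ is positive, while $\{1,7\},\{2,3\},\{4,5,6\}$ is negative.

When all blocks are intervals, Theorem A is due to Gabber and Joseph [GJ]. For two blocks it is contained in the solution for two-row tableaux by Mackaay, Mazorchuk and Miemietz [MMM]. Kåhrström's theorem [Kå] handles partitions placed side by side. Creedon and Mazorchuk have completed the classification for $n\le 7$ and treated the shapes $(n-2,1,1)$ and $(n-3,2,1)$ [CM1, CM3]. The related question for parabolic Verma modules themselves is studied in [MSr]. As far as we know, there was no general result allowing a block to enclose several others, or allowing several levels of nesting.

Our proof has three ingredients.

- Positivity of $T$ can be read off from the homological dual of a certain quotient $D_T$ of the dominant Verma module.
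- Howe duality gives a functor that inserts a long block anywhere into $T$. We can compute its effect on this dual, because the enveloping algebra surjects onto the invariants in a Weyl algebra.
- On Grothendieck groups this functor multiplies by a minor. This sends Kazhdan–Lusztig basis elements to basis elements, up to an error that we can bound.

The method isn't limited to induced ideals.

**Theorem B.** *Let $T$ be a standard tableau with $n$ boxes and $m$ columns, where $n/2<m<n$. Suppose that for some $q$, the entry $q+j$ lies in column $j$ for $j=1,\dots,m$. Delete these entries, close up each column, and subtract $m$ from the larger entries, obtaining a tableau $S$. Then $T$ is positive if and only if $S$ is.*

The cases $q=0$ and $q=n-m$ follow from [Kå]. Kostant's problem for arbitrary tableaux remains open, and we don't treat singular central characters.

Several of our tools adapt older ideas. Lemma 2 is a form of the criterion of Kåhrström and Mazorchuk [KM]. The lifting functor quantizes the construction of Kraft and Procesi [KP], in the spirit of [LS], and its acyclicity is proved along the lines of [PS]. Lemma 5 rests on a small case of the action of a longest element on cells [Mat], which we prove directly.

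## 2. Background

### 2.1. Category $\mathcal O$ and the Kazhdan–Lusztig basis

Let $\mathfrak g_n=\mathfrak{gl}_n(\mathbb C)$, with its usual subalgebras $\mathfrak h_n,\mathfrak n_n,\mathfrak b_n$. Put $\rho_n(i)=\frac{n+1}2-i$, and let $M(\mu)$ be the Verma module of highest weight $\mu-\rho_n$.

Fix $z_1>\dots>z_n$ with integer differences. Let $\mathcal O_n$ be the block containing the modules $M_w=M(z_{w(1)},\dots,z_{w(n)})$ for $w\in\mathfrak S_n$, and let $L_w$ be the simple head of $M_w$. Translation functors identify the blocks for different $z$, compatibly with everything in this section, so we'll change $z$ when convenient.

The following facts can be found in [Ja]. We have $\operatorname{Ann}L_w=I(P(w))$, where $P(w)$ is the Robinson–Schensted insertion tableau. If $P(w)$ has shape $\lambda$, the associated variety of this ideal is
$$\mathcal N_\lambda=\{\,\text{nilpotent }x:\ \operatorname{rk}x^k\le n-\lambda_1-\dots-\lambda_k\text{ for all }k\,\}.$$
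Define the **codimension** of $X\in\mathcal O_n$ to be $c(X)=\binom n2-\operatorname{GKdim}X$, with $c(0)=\infty$. Then
$$c(L_w)=c(\lambda):=\sum_i\binom{\lambda_i}{2},$$
which is strictly increasing in the dominance order. A composition factor of $X$ is **leading** if its codimension is $c(X)$. The module $X$ is **pure** if all its nonzero submodules have codimension $c(X)$.

Identify the Grothendieck group $K_n$ with a space of polynomials by $[M_w]=x_{1,w(1)}\cdots x_{n,w(n)}$. The classes $b_w=[L_w]$ are the Kazhdan–Lusztig immanants [RS2]; we refer to the shape and codimension of $L_w$ as those of $b_w$. Write $\Delta_{R,C}$ for the minor with rows $R$ and columns $C$. In a product $f\cdot\Delta_{R,C}$, the polynomial $f$ is evaluated on the complementary submatrix.

We need four standard facts.

**(K1)** [KL, Ge] The span $K^\lambda$ of the $b_w$ of shape $\trianglerighteq\lambda$ is stable under row and column permutations. Its quotient by the terms of shape $\triangleright\lambda$ is $V\otimes V$, with $V$ irreducible and $b_w=v_{Q(w)}\otimes v_{P(w)}$ for a basis $\{v_T\}$ of $V$.

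**(K2)** [KL] Let $s$ exchange rows $i,i+1$, and write $s\in\tau(w)$ if $w(i)<w(i+1)$. If $s\in\tau(w)$, then $sb_w=-b_w$. Otherwise $sb_w-b_w$ is a combination of $b_y$ with $s\in\tau(y)$. In the latter case, if $t\in\tau(w)$ is adjacent to $s$, then exactly one of these $y$ has $t\notin\tau(y)$. It has coefficient $1$ and differs from $w$ by a Knuth move. The same holds for columns, with $w^{-1}$ and dual Knuth moves.

In particular, the elements antisymmetric under $s$ are exactly the combinations of $b_y$ with $s\in\tau(y)$.

**(K3)** A product $b_ub_v$ on complementary submatrices is a nonnegative combination of basis elements ([Lu], [RS2]; see [Mc, Theorem 3.1] for a direct proof). If $b_u$ occupies the upper right corner, the product is the single element $b_{u\ominus v}$ indexed by the skew sum. Its shape $\lambda$ is the union of the rows of the shapes of $u$ and $v$.

By (K1), the product in any position lies in $K^\lambda$ and has a term of shape $\lambda$. Thus minimal codimensions add under products of nonnegative elements.

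**(K4)** [RS1, RS2] A product of two complementary minors of an $n\times n$ matrix is a sum of distinct $b_w$, one for each Temperley–Lieb diagram on the row and column indices of the following kind. Cups and caps join indices of different minors, and through strands join indices of the same minor. A diagram with $j$ cups contributes an element of shape $(n-j,j)$.

### 2.2. Duality

Let $U=U(\mathfrak g_n)$, and set
$$\mathbb D^jX=\operatorname{Ext}_U^{\dim\mathfrak b_n+j}(X,U),$$
made into a left module by the antipode. On $M(\mu)$ this vanishes for $j\neq0$ and gives $M(-\mu)$ for $j=0$. Resolving by modules with Verma flags, we obtain a duality $\mathbb D$ on $D^b(\mathcal O_n)$ with cohomology functors $\mathbb D^j$ and $\mathbb D^2\cong\mathrm{id}$. It replaces $z$ by $-z$, so it acts on $K_n$ by the column reversal $j\mapsto\bar j=n+1-j$.

The algebra $U$ is Auslander regular and Cohen–Macaulay [Bj, Le]. For $X\neq0$ and $c=c(X)$, this gives
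$$\mathbb D^jX=0\ \ (j<c),\qquad c(\mathbb D^jX)\ge j,\qquad \mathbb D^cX\text{ is pure of codimension }c.\tag{1}$$
Modulo higher codimension, $(-1)^c\mathbb D$ acts on the simple classes of codimension $c$ by a nonnegative integer matrix of square $1$. This is a permutation matrix, so $X$ and $\mathbb D^cX$ have equally many leading factors.

Call $X$ **Cohen–Macaulay** if $\mathbb D^jX=0$ for $j\ne c(X)$. Parabolic Verma modules are Cohen–Macaulay.

**Lemma 1.** *For a bounded complex $Z$, the cohomology of $\mathbb DZ$ lies in degrees $\ge e$ if and only if $c(H^jZ)\ge j+e$ for all $j$.*

*Proof.* The module $H^i\mathbb DZ$ is filtered by subquotients of the modules $\mathbb D^{i+j}H^jZ$. The vanishing in (1) gives the "if" direction. For the converse, exchange $Z$ and $\mathbb DZ$ and use the codimension bound in (1). ∎

### 2.3. Kostant's problem

Let $D_T=M_e/I(T)M_e$. The Bernstein–Gelfand equivalence $B\mapsto B\otimes_UM_e$ identifies $\mathcal O_n$ with the Harish-Chandra bimodules in the corresponding block that are killed on the right by $\operatorname{Ann}M_e$. It halves Gelfand–Kirillov dimension and sends $U/I(T)$ to $D_T$. It also matches submodules of $M_e$ with ideals containing $\operatorname{Ann}M_e$ [Ja, Chapters 6 and 10].

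Every proper quotient of the prime ring $U/I(T)$ has smaller dimension. Hence $D_T$ is pure with a unique leading factor.

Conversely, suppose $X$ is pure with a unique leading factor $L$. Then $L$ is the socle of $X$. The submodule $(\operatorname{Ann}L)X$ is a quotient of $E\otimes X/L$ for some finite-dimensional $E$, so it vanishes by purity. Thus
$$\operatorname{Ann}X=\operatorname{Ann}L.\tag{2}$$
If $X$ is also a quotient of $M_e$ and $L=L_w$, it follows that $X=D_{P(w)}$.

Call a pure module $D$ **saturated** if $\operatorname{Ext}^1_{\mathcal O}(X,D)=0$ whenever $c(X)>c(D)$.

**Lemma 2.** *The tableau $T$ is positive if and only if $D_T$ is saturated.*

*Proof.* Let $L$ be a simple highest weight module with annihilator $I=I(T)$. Call a bimodule small if its dimension is less than that of $U/I$. Then neither its left nor its right annihilator is contained in $I$.

A nonzero sub-bimodule $B\subset\mathcal L(L,L)$ satisfies $BL=L$, so it isn't small. In type A, the rings $U/I$ and $\mathcal L(L,L)$ have the same ring of fractions ([Jo]; [Ja, 12.13]), so $\mathcal L(L,L)/(U/I)$ is small. If $D_T$ is saturated, this quotient splits off, and hence is zero.

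If $D_T$ isn't saturated, take a nonsplit extension $0\to U/I\to B\to X\to0$ with $X$ simple and small. Then $B$ has no nonzero small sub-bimodule. Considering the right annihilator of $X$ shows that $X\otimes_UL=0$. Considering its left annihilator shows that every map $\operatorname{Tor}_1^U(X,L)\to L$ is zero.

Therefore $B\otimes_UL=L$. This extends the inclusion $U/I\to\mathcal L(L,L)$ to $B$. The kernel of the extension is small, hence zero, so $T$ is negative. ∎

**Lemma 3.** *Suppose $D$ has codimension $c$ and a unique leading factor.*

1. *$D$ is pure if and only if $c(\mathbb D^jD)\ge j+1$ for all $j>c$.*
2. *$D$ is pure and saturated if and only if $c(\mathbb D^jD)\ge j+2$ for all $j>c$ and $\mathbb D^cD$ has no composition factor of codimension $c+1$.*

*Proof.* The socle $L$ of $\mathbb D^cD$ is its unique leading factor. Let $Z$ be the cone of $L[-c]\to\mathbb DD$. Its cohomology is $\mathbb D^cD/L$ in degree $c$ and $\mathbb D^jD$ in each degree $j>c$. By Lemma 1, the conditions in (1) and (2) of the statement say that $\mathbb DZ$ lies in degrees $\ge1$ and $\geq 2$, respectively.

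The triangle $\mathbb DZ\to D\to(\mathbb DL)[c]$ shows that $\mathbb DZ$ lies in degrees $\geq0$, and gives an exact sequence
$$0\to H^0\mathbb DZ\to D\to\mathbb D^cL\to H^1\mathbb DZ\to0.$$
The outer terms have codimension $>c$, while $\mathbb D^cL$ is pure of codimension $c$. This proves the first statement. It also shows that $H^1\mathbb DZ=0$ if $D$ is pure and saturated.

Conversely, suppose $\mathbb DZ$ lies in degrees $\ge2$ and $c(X)>c$. Then $\operatorname{Ext}^1(X,D)$ embeds in
$$\operatorname{Hom}(X,(\mathbb DL)[c+1])=\operatorname{Hom}(L,(\mathbb DX)[c+1])=\operatorname{Hom}(L,\mathbb D^{c+1}X).$$
This is zero because $c(\mathbb D^{c+1}X)>c$. ∎

## 3. Lifting

Let $S$ be a standard tableau with $p$ boxes and at most $m$ columns, and let $0\le q\le p$. Define $S^{q,m}$ by adding $m$ to the entries greater than $q$, placing $q+j$ in column $j$ for $1\le j\le m$, and sorting the columns.

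In the lattice word that records the column of each entry, this inserts the factor $12\cdots m$. So $S^{q,m}$ is standard, and its shape is that of $S$ with a new first row of length $m$. Put
$$n=p+m,\qquad C=\{q+1,\dots,q+m\},\qquad c_0=\tbinom m2 .$$

Our main technical result computes the dual of the lifted module.

**Theorem 4.** *Let $T=S^{q,m}$. Suppose that $D_S$ is Cohen–Macaulay or that $m\ge p$. Then $[D_T]=[D_S]\cdot\Delta_{C,C}$, and for every $j$,*
$$[\mathbb D^{j+c_0}D_T]=[\mathbb D^jD_S]\cdot\Delta_{C,\bar C}.$$
*In particular, if $D_S$ is Cohen–Macaulay, then so is $D_T$.*

To apply it, we need to know how multiplication by such minors affects the basis.

**Lemma 5.** *Let $u\in\mathfrak S_p$ have shape $\nu$ with $\nu_1\le m$, and put $\lambda=(m^k,\nu)$. Let $R_1<\dots<R_k$ and $C_1>\dots>C_k$ be intervals of size $m$ in $[p+km]$. Let $J$ be the span of the basis elements of shapes $\kappa\trianglerighteq\lambda$ with $\kappa_1+\dots+\kappa_k>km$. Then*
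$$f:=b_u\cdot\Delta_{R_1,C_1}\cdots\Delta_{R_k,C_k}\equiv b_w\pmod J$$
*for some $w$ of shape $\lambda$. Moreover:*

1. *If $k=1$ and $C_1=C$, then $P(w)=P(u)^{q,m}$.*
2. *If $\nu_1<m$, every basis element in $J$ has codimension at least $c(\lambda)+2$.*

*Proof.* When the $R_t$ fill the first $km$ rows and the $C_t$ fill the last $km$ columns, $f$ is a basis element by (K3). Every other position is reached by repeatedly moving one interval past an index that belongs to none of them. We treat a move on rows; columns are symmetric.

Such a move applies an $(m+1)$-cycle $\sigma$ to the set $R^+$ consisting of $R_t$ and the next row. By (K1), $J$ is stable under $\sigma$. So it suffices to show that $\sigma b_w\equiv\pm b_{w'}$ modulo $J$, with $w'$ of shape $\lambda$; the sign is then fixed by (K3).

Let $s_1,\dots,s_m$ be the adjacent transpositions of $R^+$, and let $J'$ be the space of elements antisymmetric in $R^+$. By (K2), $b_w$ is antisymmetric in each of $R_1,\dots,R_k$, because $f$ is. It doesn't lie in $J'$, since $\lambda_1=m$.

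Modulo $J'$, the element $b_w$ therefore generates the sign twist of the reflection representation of $\mathfrak S_{m+1}$. We may identify $b_w$ with the fundamental weight $\omega_m$. Put $f_j=(-1)^{m-j}\omega_j$ and $f_0=f_{m+1}=0$. Then
$$s_if_j=-f_j\ \ (i\ne j),\qquad s_jf_j=f_j+f_{j-1}+f_{j+1},\qquad \sigma f_m=\pm f_1 .$$

We claim by descending induction that each $f_j$ is a single basis element modulo $J'$. The element $f_{j-1}$ is antisymmetric under every $s_i$ with $i\neq j-1$. So each of its terms outside $J'$ has $s_{j-1}\notin\tau$. By (K2), $s_jf_j-f_j-f_{j+1}$ has exactly one such term, with coefficient $1$, and it is obtained by a Knuth move. This proves the claim.

Hence $\sigma b_w\equiv\pm b_{w'}$ modulo $J'$, where $w'$ is Knuth equivalent to $w$. Any other term $b_y$ of $\sigma b_w$ is antisymmetric in $R^+$ and in each $R_s$ with $s\neq t$. Thus $y$ has $k$ disjoint increasing subsequences of total length $km+1$. By Greene's theorem and (K1), $b_y\in J$.

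For (1), the initial tableau is $P(u)^{p,m}$. Row moves leave $P$ unchanged. A column move only permutes the $m+1$ entries involved. Before and after it, the entries of the moving interval occupy the $m$ columns once each, in order. So the remaining entry stays in its column, which gives the stated tableau.

For (2), we pass from $\lambda$ to $\kappa$ by moving boxes to weakly longer rows. A move from a row of length $a$ to one of length $b\ge a$ raises $c$ by $b-a+1$. If $\nu_1<m$, a single move with $a=b$ leaves the total length of the $k$ longest rows equal to $km$. So reaching a shape in $J$ raises $c$ by at least $2$. ∎

These two results give the theorems of the introduction.

*Proof of Theorem A.* Among the largest blocks of $A$, one that encloses no other block is an interval. Deleting it and relabelling gives a nested partition $A'$ with $T_A=(T_{A'})^{q,m}$. For a single block, $D_{T_A}$ is finite-dimensional, hence Cohen–Macaulay.

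By induction, Theorem 4 shows that $D=D_{T_A}$ is Cohen–Macaulay. If $\lambda$ lists the block sizes and $c=c(\lambda)$, it gives
$$[D]=\prod_{B\in A}\Delta_{B,B},\qquad [\mathbb D^cD]=\Pi_A:=\prod_{B\in A}\Delta_{B,\bar B}.\tag{3}$$
By Lemmas 2 and 3, $T_A$ is positive exactly when $\Pi_A$ has no term of codimension $c+1$.

Suppose that no block encloses another of the same size. Then the largest blocks $R_1<\dots<R_k$, of size $m$, are all intervals. Let $A''$ consist of the remaining blocks, with shape $\nu$, so that $\nu_1<m$. By induction, $\Pi_{A''}$ is one basis element $b_u$ of shape $\nu$ plus terms of codimension at least $c(\nu)+2$.

Now multiply by $\prod_t\Delta_{R_t,\bar R_t}$. Lemma 5 applies to $b_u$, since $\bar R_1>\dots>\bar R_k$, and (K3) controls the other terms. It follows that $\Pi_A$ is one basis element of shape $\lambda$ plus terms of codimension at least $c+2$. So $T_A$ is positive.

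Suppose instead that $B$ encloses $B'$ and both have size $m$. In $\Delta_{B,\bar B}\Delta_{B',\bar B'}$, the row indices belong to the two minors in the pattern $B^a(B')^mB^b$, where $a,b\geq1$ and $a+b=m$. The column pattern is its reverse.

On each side, join the indices by two adjacent families of concentric arcs, and then remove the outer arc of the first family. On both sides this frees an index of $B$ followed by an index of $B'$. Join these by through strands. By (K4), the product has a term of shape $(m+1,m-1)$, whose codimension is $2\binom m2+1$.

Multiplying by the remaining minors and using (K3), we obtain a term of codimension $c+1$ in $\Pi_A$. So $T_A$ is negative. ∎

*Proof of Theorem B.* We have $T=S^{q,m}$ with $m>p$. Put $c=c(D_S)$. By Theorem 4 and (K3),
$$c(\mathbb D^{j+c_0}D_T)=c(\mathbb D^jD_S)+c_0\quad\text{for all }j.$$
By Lemma 5, each composition factor $X$ of $\mathbb D^cD_S$ contributes exactly one factor of codimension $c(X)+c_0$ to $\mathbb D^{c+c_0}D_T$. All its other contributions have codimension at least $c(X)+c_0+2$. Thus the conditions of Lemma 3(2) hold for $D_T$ exactly when they hold for $D_S$, and Lemma 2 finishes the proof. ∎

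We turn to the functor behind Theorem 4. Let $\mathcal W$ be the Weyl algebra with generators $\xi_{iu},\eta_{iu}$ for $i\in[n]$ and $u\in[p]$, where $[\eta_{iu},\xi_{iu}]=1$. The formulas
$$\phi(e_{uv})=\sum_i\xi_{iu}\eta_{iv}+\tfrac n2\delta_{uv},\qquad \psi(E_{ij})=-\sum_u\xi_{ju}\eta_{iu}-\tfrac p2\delta_{ij}$$
define commuting homomorphisms from $U(\mathfrak g_p)$ and $U(\mathfrak g_n)$ to $\mathcal W$. The commutator action of $\mathfrak g_p$ integrates to $G=GL_p$. Give the generators degree $1$. By the first fundamental theorem of invariant theory, $\psi\colon U(\mathfrak g_n)\to\mathcal W^G$ is surjective, even on associated graded algebras [Ho].

View $\mathcal W$ as the algebra of differential operators on pairs
$$(a,b)\in Y=\operatorname{Mat}_{n\times q}\times\operatorname{Mat}_{(p-q)\times n},$$
numbering the rows of $b$ by $q+1,\dots,p$. For $u\le q$, put $\xi_{iu}=a_{iu}$ and $\eta_{iu}=\partial/\partial a_{iu}$. For $u>q$, put $\xi_{iu}=-\partial/\partial b_{ui}$ and $\eta_{iu}=b_{ui}$.

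Up to characters, $\mathfrak g_n$ and $\mathfrak g_q\oplus\mathfrak g_{p-q}$ then act through the natural linear actions on $Y$. The elements $e_{uv}$ with $u\le q<v$ act by multiplication by the entries of $ba$.

Let $H\subset GL_q\times GL_{p-q}$ be the group of pairs of upper triangular matrices, and set
$$\Sigma=\left\{\left(\tbinom{h_1}{0},\,(0\ \ h_2)\right):(h_1,h_2)\in H\right\}\subset Y .$$
Let $\mathcal F$ be the $\mathcal W$-module of delta functions along $\Sigma$. Explicitly, it is a tensor product with one factor for each matrix entry $t$. That factor is $\mathbb C[t^{\pm1}]/\mathbb C[t]$ if $t$ vanishes on $\Sigma$, it is $\mathbb C[t^{\pm1}]$ if $t$ is a diagonal entry of $h_1$ or $h_2$, and it is $\mathbb C[t]$ otherwise.

With $N=\binom p2$, define the $\mathfrak g_n$-modules
$$\Theta_jX=H_{N+j}(\mathfrak g_p,\mathfrak h_p;\mathcal F\otimes X).$$

**Lemma 6.** *Let $\mu\in(\frac{m+1}2+\mathbb Z)^p$. Then $\Theta_jM(\mu)=0$ for $j\neq0$. The module $\Theta_0M(\mu)$ is the parabolic Verma module for the Levi subalgebra $\mathfrak g_1^{q}\oplus\mathfrak g_m\oplus\mathfrak g_1^{p-q}$ with highest weight*
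$$(\mu_1,\dots,\mu_q,\rho_m,\mu_{q+1},\dots,\mu_p)-\rho_n .$$

*Proof.* By Shapiro's lemma,
$$\Theta_jM(\mu)=\big(H_{N+j}(\mathfrak n_p,\mathcal F)\otimes\mathbb C_{\mu-\rho_p}\big)^{\mathfrak h_p}.$$
Let $N^-$ be the unipotent radical of the lower triangular parabolic with the stated Levi. Gaussian elimination shows that
$$(g,h_1,h_2,f)\longmapsto\left(g\tbinom{h_1}{0},\ (fh_1^{-1}\ \ 0\ \ h_2)\,g^{-1}\right)$$
is an open embedding of $N^-\times H\times\operatorname{Mat}_{(p-q)\times q}$ into $Y$. In these coordinates, $ba=f$ and $\Sigma=\{g=1,\ f=0\}$. Hence
$$\mathcal F\cong U(\operatorname{Lie}N^-)\otimes\mathbb C[H]\otimes\delta_0,$$
where $\delta_0$ is the module of delta functions at $f=0$.

The abelian ideal of $\mathfrak n_p$ spanned by the $e_{uv}$ with $u\le q<v$ acts on $\delta_0$ by the coordinates of $f$. It has homology only in top degree. The quotient Lie algebra acts on $\mathbb C[H]$ by translation, and it too has homology only in top degree, by the Poincaré lemma.

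Thus $H_*(\mathfrak n_p,\mathcal F)$ is $\mathcal F^{\mathfrak n_p}\otimes\mathbb C_{2\rho_p}$, placed in degree $N$. Each $\mathfrak h_p$-weight space of $\mathcal F^{\mathfrak n_p}$ is free of rank one over $U(\operatorname{Lie}N^-)$. Its generator is the vector, unique up to scalar, that is also killed by the ideal of $\Sigma$.

We can write these generators down. Put $u'=u$ for $u\le q$ and $u'=u+m$ for $u>q$. For each $\kappa\in(\frac12+\mathbb Z)^p$ there is a monomial $v_\kappa\in\mathcal F$ with
$$\xi_{iu}v_\kappa=0\ \ (i>u'),\qquad \eta_{iu}v_\kappa=0\ \ (i<u'),\qquad (\xi_{u'u}\eta_{u'u}+\tfrac12)v_\kappa=\kappa_uv_\kappa .$$
It is killed by the ideal of $\Sigma$. It is also killed by $\mathfrak n_p$, since for $u<v$ every $i$ satisfies $i>u'$ or $i<v'$.

The operator $\xi_{iu}\eta_{iu}+\frac12$ acts on $v_\kappa$ by $\frac12$ for $i<u'$ and by $-\frac12$ for $i>u'$. Summing gives the eigenvalues
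$$e_{uu}:\ \kappa_u-\rho_n(u'),\qquad E_{u'u'}:\ -\kappa_u-\rho_p(u),\qquad E_{ii}:\ q-\tfrac p2\quad(i\in C).$$
So $v_\kappa$ contributes to $\Theta_0M(\mu)$ exactly when $\mu_u=-\kappa_u-\rho_p(u)+\rho_n(u')$ for all $u$. It then has the stated $\mathfrak h_n$-weight.

Finally, $v_\kappa$ generates $\Theta_0M(\mu)$ freely over $U(\operatorname{Lie}N^-)$. For weight reasons, it is killed by all root vectors outside $\operatorname{Lie}N^-$. So this module is the parabolic Verma module. ∎

Choose the parameters of $\mathcal O_p$ in $\frac{m+1}2+\mathbb Z$, with $z_1,\dots,z_q>\frac{m-1}2$ and $z_{q+1},\dots,z_p<\frac{1-m}2$. Lemma 6 shows that $\Theta=\Theta_0$ is a right exact functor $\mathcal O_p\to\mathcal O_n$. Its derived functor $L\Theta$ has homology $\Theta_j$ and can be computed using modules with Verma flags. Furthermore, $\Theta M_e$ is a quotient of the dominant Verma module, and
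$$[L\Theta X]=[X]\cdot\Delta_{C,C}.\tag{4}$$

**Lemma 7.** *Suppose that all composition factors of $X$ have shape $\trianglerighteq\nu$, where $\nu_1\le m$. Then all composition factors of each $\Theta_jX$ have shape $\trianglerighteq(m,\nu)$.*

*Proof.* Let $\mathfrak a=\operatorname{Ann}X$, and let $\dagger$ denote the antipode. We first show that every $G$-invariant element $\zeta\in\phi(\mathfrak a^\dagger)\mathcal W$ kills $\Theta_jX$.

By complete reducibility, we can write $\zeta=\sum_k\phi(u_k^\dagger)w_k$. Here the $u_k$ form a basis of a finite-dimensional ad-stable subspace $E\subset\mathfrak a$, and the map $u_k^*\mapsto w_k$ is equivariant.

Take a projective resolution $P_\bullet\to X$ in the category of weight modules. The relative homology is computed by $(\mathcal F\otimes P_\bullet)_{\mathfrak g_p}$. On this complex, $\zeta$ is the composite of the maps induced by
$$P_\bullet\to E^*\otimes P_\bullet,\quad v\mapsto\sum_k u_k^*\otimes u_kv,$$
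and
$$\mathcal F\otimes E^*\to\mathcal F,\quad f\otimes u_k^*\mapsto w_kf .$$
The first map lifts the zero map $X\to E^*\otimes X$, so it is null-homotopic. Hence $\zeta$ acts by zero on homology.

Now regard the symbols of the generators as $n\times p$ matrices $\xi,\eta$. Up to sign and transpose, the symbols of $\phi$ and $\psi$ are $\xi^T\eta$ and $\eta\xi^T$. For $k\geq0$,
$$\operatorname{rk}(\eta\xi^T)^{k+1}\le\operatorname{rk}(\xi^T\eta)^k .$$
So $\xi^T\eta\in\mathcal N_\nu$ implies $\eta\xi^T\in\mathcal N_{(m,\nu)}$.

Let $g$ be a homogeneous polynomial vanishing on $\mathcal N_{(m,\nu)}$. By the Nullstellensatz, the pullback of some power $g^d$ lies in the ideal generated by the pullback of $\operatorname{gr}\mathfrak a^\dagger$. Lifting and averaging over $G$ gives an element $\zeta$ as above with this symbol.

Since $\psi$ is surjective on associated graded algebras, $\zeta$ is the image of an element of $U(\mathfrak g_n)$ with symbol $g^d$. Thus the associated variety of $\operatorname{Ann}\Theta_jX$ lies in $\mathcal N_{(m,\nu)}$, as required. ∎

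*Proof of Theorem 4.* Define a triangulated functor by
$$\Theta'Y=(\mathbb D\,L\Theta\,\mathbb DY)[c_0].$$
By Lemma 6, it takes Verma modules to modules, since the parabolic Verma modules there are Cohen–Macaulay of codimension $c_0$. So for any module $Y$, the complex $\Theta'Y$ lies in degrees $\le0$.

Reversing the columns of an $m\times m$ determinant contributes the sign $(-1)^{c_0}$. Therefore (4) gives
$$[\Theta'Y]=[Y]\cdot\Delta_{C,\bar C}.\tag{5}$$

We claim that $\Theta'Y$ is a module whenever $Y=\mathbb D^jD_S$. Each cohomology module $X$ of $\mathbb DY$ satisfies
$$c(\Theta_kX)\ge c(X)+c_0\quad\text{for all }k .$$
In the Cohen–Macaulay case, $X$ is $D_S$ or zero, and Lemma 7 applies directly. If $m\ge p$, that lemma applies to each composition factor of $X$.

The module $H^i(L\Theta\,\mathbb DY)$ is filtered by subquotients of $\Theta_k\mathbb D^{i+k}Y$ with $k\ge0$. By (1), it therefore has codimension at least $i+c_0$. Lemma 1 now puts $\Theta'Y$ in degrees $\ge0$, proving the claim.

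It follows that
$$H^{j+c_0}(\mathbb D\,L\Theta D_S)\cong\Theta'(\mathbb D^jD_S).\tag{6}$$
By (5) and (K3), this module has codimension $c(\mathbb D^jD_S)+c_0\geq j+c_0$. Applying Lemma 1 again, we see that $L\Theta D_S$ is a module $D$.

Let $\nu$ be the shape of $S$. The class $[D_S]$ is one element $b_u$ with $P(u)=S$, plus terms of higher codimension. By (4), (K3) and Lemma 5(1), the module $D$ has a unique leading factor $L_w$, and $P(w)=T$.

Since $D_S$ is pure, (6) and Lemma 3(1) show that $D$ is pure. By right exactness, $D$ is a quotient of the dominant Verma module. The discussion following (2) now identifies $D$ with $D_T$. Equations (4), (5) and (6) give the asserted formulas. ∎

We can now justify the description of induced ideals in the introduction. A parabolic Verma module $M\in\mathcal O_n$ has class $\prod_{B\in A}\Delta_{R_B,B}$. Here the $R_B$ are the intervals defining its Levi subalgebra, and $A$ is a set partition. Every set partition occurs in this way.

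**Proposition 8.** *The ideal $\operatorname{Ann}M$ is primitive if and only if $A$ is nested. In that case it equals $I(T_A)$.*

*Proof.* Let $\lambda$ list the block sizes. By (K1) and (K3), the image of $[M]$ in $V\otimes V$ is a pure tensor $\pm v_R\otimes v_A$. Here $v_A$ is obtained from a basis vector by a permutation, and up to sign it depends only on $A$. Likewise, $\prod_B\Delta_{B,B}$ maps to $\pm v_A\otimes v_A$.

If $A$ is nested, (3) shows that $v_A=\pm v_{T_A}$. The same argument applies to the interval partition $R$. So the pure module $M$ has a unique leading factor, and (2) gives $\operatorname{Ann}M=I(T_A)$.

Conversely, suppose $\operatorname{Ann}M$ is primitive. All leading factors of $M$ then have this annihilator, so $v_A$ is proportional to a basis vector. Hence $\prod_B\Delta_{B,B}$ has only one leading term.

The same must hold for each pair $\Delta_{B,B}\Delta_{B',B'}$. Indeed, by (K1) and (K3), two leading terms of the pair would give linearly independent nonnegative contributions to the full product.

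Consider the word in $B$ and $B'$ recording how these blocks interleave. Repeatedly joining and deleting adjacent unequal letters produces a cup diagram with the maximal number of cups. By (K4), there can be only one such diagram.

Let $r_1,r_2,\dots$ be the lengths of the runs in the word. If an interior run has $r_i<r_{i-1}+r_{i+1}$, we can delete pairs until this run has length one and both its neighbours survive. Its last letter can then be joined in either direction, giving two diagrams.

So every interior run satisfies $r_i\ge r_{i-1}+r_{i+1}$. This forces at most three runs, with $r_2\geq r_1+r_3$ if there are three. That is the nesting condition. ∎

Finally, Theorem A produces many minimal negative examples. Following [CM2], call a permutation **cuspidal** if it is negative and all its proper consecutive patterns are positive. For its tableau $T$, this means that $T$ is negative while the rectification of each subtableau on a proper interval of entries is positive. Creedon and Mazorchuk show that the number of cuspidal elements is unbounded as the rank grows.

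**Corollary 9.** *For $n\ge6$, there are at least $F_{n-5}$ cuspidal involutions in $\mathfrak S_n$, where $F_1=F_2=1$ are the first Fibonacci numbers.*

*Proof.* Let $A$ consist of $\{1,n\}$, $\{2,3\}$, and a partition of $\{4,\dots,n-1\}$ into intervals of size at least $2$. There are $F_{n-5}$ choices, and their tableaux are distinct. Each $T_A$ is negative by Theorem A.

Deleting $n$ from $T_A$ leaves the tableau of an interval partition. This is the insertion tableau of a skew sum of increasing words. Restricting such a word to an interval of values gives another one. So all the rectified subtableaux of $T_A$ that avoid $n$ are positive.

Reversing both rows and columns in (3) shows that the evacuation of $T_A$ is $T_{\bar A}$. Evacuation comes from the diagram automorphism, so it preserves positivity. The same argument for $\bar A$ therefore handles the subtableaux that avoid $1$. Each standard tableau corresponds to one involution, which proves the count. ∎
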